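\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\Large Multiple modular symmetries and a\\[2mm] two-parameter neutrino mass matrix}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We combine multiple modular symmetries with CP, and obtain the triplet alignments at fixed points for an infinite series of finite modular groups. We apply the results to a model with two right-handed neutrinos and three modular $\Delta(150)$ symmetries, which two bi-triplet scalars reduce to one. The neutrino mass matrix contains two real parameters, compared with five in the original $S_4^3$ model and three in the modular Littlest Seesaw models. Once the two mass splittings are given, the model yields $\sin^2\theta_{12}=0.2991$, $\sin^2\theta_{13}=0.02245$, $\sin^2\theta_{23}=0.528$ and $\delta=213^\circ$. All four values lie in the $1\sigma$ ranges of a December 2026 global fit that includes JUNO. The vacuum is an isolated supersymmetric solution, and no flavon is used to align a Yukawa column.
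\end{abstract}

\section{Introduction}

Neutrino oscillation data are now precise enough to separate flavour models that were indistinguishable a few years ago. Following the latest JUNO measurement~\cite{JUNO}, a global fit gives $\sin^2\theta_{12}=0.3033^{+0.0057}_{-0.0056}$ and favours normal mass ordering~\cite{fit}. The seesaw mechanism~\cite{seesaw} with two right-handed neutrinos~\cite{2RHN} accommodates these data. It predicts the mixing, however, only when a symmetry fixes the two columns of the Dirac mass matrix.

Modular symmetry can do this, since it turns Yukawa couplings into modular forms~\cite{Feruglio}, which point in special directions at the fixed points of the modulus. De Medeiros Varzielas, King and Zhou showed how each lepton sector can be given a modulus and a modular group of its own~\cite{VKZ}. Their $S_4^3$ model has five real parameters in the neutrino mass matrix. It predicts trimaximal TM$_1$ mixing, and hence $\sin^2\theta_{12}=0.318$, which now lies $2.6\sigma$ above the value just quoted.

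Later work made the construction more predictive. A new $S_4$ alignment~\cite{DKLL} led to the Littlest Modular Seesaw~\cite{LMS}, which has three real parameters and again gives TM$_1$. Exhaustive scans for $S_4'$ and $A_5$~\cite{Shang} and for $\Delta(96)$~\cite{Hao} have since found viable patterns beyond TM$_1$. These are the closest earlier results to ours. In all of them the mass matrix depends on two masses and a free relative phase, so one mixing observable has to be used as an input. The phase has been fixed in flavon models with auxiliary symmetries, notably the original Littlest Seesaw~\cite{LS}, which is also of TM$_1$ type. Residual CP symmetries were assigned to the separate seesaw sectors in the tri-direct approach~\cite{tridirect}.

Here we remove the free phase within the multiple modular framework. We impose CP in the manner of Refs.~\cite{Baur,gCP} and replace $S_4$ by $\Delta(150)$, while keeping the number of lepton and bi-triplet fields of Ref.~\cite{VKZ}. In the basis of diagonal charged leptons we obtain
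\begin{equation}\label{eq:main}
M_\nu=\frac{m_B}{3}\begin{pmatrix}x-1\\x+2\\x-1\end{pmatrix}\!\begin{pmatrix}x-1\\x+2\\x-1\end{pmatrix}^{\!T}
-\frac{4m_A}{3}\begin{pmatrix}\sin12^\circ\\-\sin72^\circ\\ \sin48^\circ\end{pmatrix}\!\begin{pmatrix}\sin12^\circ\\-\sin72^\circ\\ \sin48^\circ\end{pmatrix}^{\!T},
\end{equation}
where $x=2^{-2/5}e^{-2\pi i/5}$ and $m_A$, $m_B$ are real. The mass splittings determine $m_A$ and $m_B$, after which the whole mixing matrix follows. To our knowledge this is the first viable modular fixed point model with only two parameters in $M_\nu$. Lepton masses and mixing depend on five real parameters in total, one fewer than in Refs.~\cite{LMS,Shang,Hao} or in the minimal single-modulus model of Ref.~\cite{DLY}. As in those works, we use the minimal K\"ahler potential, and the discrete choices that define the model are made in the light of the data.

The paper is laid out as follows. Section~\ref{sec:multi} shows how CP fixes the phase when there are several moduli. Section~\ref{sec:forms} gives the triplet modular forms of the $\Delta(6n^2)$ series and their directions at the stabilisers. Section~\ref{sec:model} presents the model, solves it analytically and compares it with the data. We conclude in section~\ref{sec:concl}. The appendices contain the group theory and the vacuum alignment.

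\section{From a free phase to a fixed phase}\label{sec:multi}

\subsection{A single modular symmetry with CP}

The modular group $\overline\Gamma=PSL(2,\mathbb Z)$ acts as $\gamma\tau=(a\tau+b)/(c\tau+d)$, and is generated by $S:\tau\to-1/\tau$ and $T:\tau\to\tau+1$. Let $\rho$ be a unitary irreducible triplet representation with finite image $G$. Following Ref.~\cite{LiuDing}, we do not require its kernel to be a congruence subgroup. A triplet modular form of even weight $k$ is a holomorphic vector, bounded as $\tau\to i\infty$, which satisfies
\begin{equation}\label{eq:Y}
Y(\gamma\tau)=(c\tau+d)^k\rho(\gamma)Y(\tau)\,.
\end{equation}
Forms of weight zero are constant. Forms in the trivial representation are polynomials in the Eisenstein series $E_4$ and $E_6$. The zeros of $E_6$ are the images of $i$ under $\overline\Gamma$, and those of $E_4$ are the images of $\omega=e^{2\pi i/3}$. All these zeros are simple.

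CP sends $\tau\to-\bar\tau$ and conjugates the superfields~\cite{Baur,gCP}. We use a basis in which $\rho(S)$ and $\rho(T)$ are symmetric, the contractions have real coefficients, and the forms have real expansions in powers $q^h\equiv e^{2\pi ih\tau}$. Then $Y(-\bar\tau)=Y(\tau)^*$, and CP invariance means that the couplings are real~\cite{gCP}.

\subsection{Multiple modular symmetries with CP}\label{sec:phase}

Following Ref.~\cite{VKZ}, we take three modular groups, which act on $\tau_A$, $\tau_B$ and $\tau_C$. The lepton doublets and the two bi-triplets have weight zero and transform as
\begin{equation}
L\to\rho(\gamma_C)^*L\,,\qquad \Phi_{JC}\to\rho(\gamma_C)\,\Phi_{JC}\,\rho(\gamma_J)^{-1}\,,\qquad J=A,B\,.
\end{equation}
The singlet $N_J^c$ has weight $-k_J$ in $\tau_J$ only. The singlets $\alpha^c=e^c,\mu^c,\tau^c$ have weights $-k_\alpha$ in $\tau_C$ only.

Suppose that the vacuum expectation values (VEVs) are $\langle\Phi_{JC}\rangle=v_J\mathbf 1$ with $v_J$ real. They preserve CP and all transformations with $\rho(\gamma_A)=\rho(\gamma_B)=\rho(\gamma_C)$. The Yukawa and mass terms then take the form
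\begin{align}\label{eq:wgen}
w={}&\sum_\alpha L^TY_\alpha(\tau_C)\,\alpha^cH_d+\sum_{J=A,B}\Big[L^TY_J(\tau_J)N_J^cH_u+\tfrac12M_J(\tau_J)N_J^cN_J^c\Big]\nonumber\\
&+M_{AB}(\tau_A,\tau_B)N_A^cN_B^c\,.
\end{align}
The leading source of $Y_J$ is an operator with one factor $\Phi_{JC}/\Lambda$, where $\Lambda$ is the cut-off. Further insertions of the bi-triplets do not change the form of Eq.~\eqref{eq:wgen}. Indeed, a coupling cannot depend on a modulus in which it has weight zero. The unbroken diagonal group then forces each $Y$ to obey Eq.~\eqref{eq:Y} and each $M_J$ to be a trivial singlet of weight $2k_J$.

The mixed mass needs a separate argument, since it depends on two moduli. Without insertions it is a sum of products of trivial singlets. If $k_A\equiv2\pmod4$, each product contains a factor $E_6(\tau_A)$ and so vanishes at every image of $i$. With insertions, $M_{AB}$ can also contain diagonal singlets built from non-trivial multiplets of $\tau_A$ and $\tau_B$. These are suppressed by powers of $v_J/\Lambda$. We neglect them here and give their order in section~\ref{sec:eff}.

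Now let $\langle\tau_J\rangle=\gamma_J\,i$ for $J=A,B$, with $k_A\equiv2\pmod4$. The seesaw formula gives $M_\nu=-\langle H_u\rangle^2(X_A+X_B)$, where
\begin{equation}
X_J(\tau)=\frac{Y_J(\tau)Y_J(\tau)^T}{M_J(\tau)}\,,\qquad X_J(\gamma\tau)=\rho(\gamma)X_J(\tau)\rho(\gamma)^T\,.
\end{equation}
The factors $(c\tau+d)^{2k_J}$ have cancelled between numerator and denominator. Moreover $X_J(i)$ is real, because the couplings and the $q$-expansions are real. Writing $y_J$ for a real vector along $Y_J(i)$, we find
\begin{equation}\label{eq:real}
M_\nu=\sum_{J=A,B}m_J\,\big[\rho(\gamma_J)y_J\big]\big[\rho(\gamma_J)y_J\big]^T\,,\qquad m_A,m_B\in\mathbb R\,.
\end{equation}
Thus {\it with CP, the fixed points determine the relative phase of the two seesaw terms up to a sign}. Each modulus sits at a CP-conserving point, and CP violation comes from the positions of the moduli relative to one another.

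\section{Modular $\Delta(6n^2)$ symmetry and its remnant symmetries}\label{sec:forms}

To apply Eq.~\eqref{eq:real} we need the vectors $Y(i)$, which the residual symmetry does not always determine. In this section we work with a single modulus and find them for an infinite series of groups. The representations involved are the imprimitive ones studied in Refs.~\cite{Marks,FrancMason}. The functions are closely related to the classical parametrisation of the Fermat curves~\cite{Rohrlich}.

\subsection{Triplet modular forms}

We start from the eighth powers of the Weber functions,
\begin{gather}
F_1=q^{-1/6}\prod_{m\ge1}(1+q^{m-1/2})^8\,,\qquad F_2=q^{-1/6}\prod_{m\ge1}(1-q^{m-1/2})^8\,,\nonumber\\
F_3=16\,q^{1/3}\prod_{m\ge1}(1+q^{m})^8\,.
\end{gather}
They obey $F_1=F_2+F_3$, and $S$ fixes $F_1$ and exchanges $F_2$ with $F_3$~\cite{Cox}. They have no zeros in the upper half plane and are positive on the imaginary axis. For any real $\nu$ there is therefore a unique holomorphic power $F_j^\nu$ that is positive on this axis. Since $S$ maps the axis to itself, it permutes these powers with no additional phases.

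Let $\nu=p/n$ in lowest terms with $n\ge2$, let $k_0$ be even, and define
\begin{equation}\label{eq:triplet}
Y^{(k_0)}=\eta^{2k_0}\,(F_1^\nu,F_2^\nu,F_3^\nu)^T\,,
\end{equation}
where $\eta$ is the Dedekind function. This vector satisfies Eq.~\eqref{eq:Y} with weight $k_0$ and
\begin{equation}\label{eq:rho}
\rho(S)=(-1)^{k_0/2}P_{23}\,,\qquad
\rho(T)=\begin{pmatrix}0&e^{2\pi ih_1}&0\\e^{2\pi ih_1}&0&0\\0&0&e^{2\pi ih_3}\end{pmatrix}.
\end{equation}
Here $P_{23}$ exchanges the last two components, and the eigenvalues of $\rho(T)$ are $e^{2\pi ih_j}$ with
\begin{equation}\label{eq:h}
h_1=\frac{k_0}{12}-\frac\nu6\,,\qquad h_2=h_1+\frac12\,,\qquad h_3=\frac{k_0}{12}+\frac\nu3\,.
\end{equation}
We restrict to $0\le h_j<1$. Both generators are symmetric and the expansions are real, as required for CP. Appendix~\ref{app:group} shows that the image modulo overall phases has order $6n^2$, and is $\Delta(6n^2)$ when $3\nmid n$. It also shows that Eq.~\eqref{eq:rho} includes every triplet of modular $S_4$ and $\Delta(96)$.

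Higher weights follow from the derivative $D=q\,d/dq-kE_2/12$, which raises the weight $k$ by two. We write $Y^{(k_0+2j)}=D^jY^{(k_0)}$. The first three of these forms generate all the others. This is a case of the free module theorem~\cite{MarksMason}. We give the short proof because it also shows that the three forms never vanish.

In a basis of eigenvectors of $\rho(T)$, the components of $Y^{(k_0)}$ are $\eta^{2k_0}(F_1^\nu\pm F_2^\nu)$ and $\eta^{2k_0}F_3^\nu$. Their leading terms are $2q^{h_1}$, $16\nu q^{h_2}$ and $16^\nu q^{h_3}$. The $h_j$ are distinct, so by the Vandermonde formula the determinant of the three forms starts with a non-zero multiple of $q^{h_1+h_2+h_3}=q^{(3k_0+6)/12}$. Its weight is $3k_0+6$. Dividing by $\eta^{6k_0+12}$ gives a function of which some power is a modular form of weight zero, and hence
\begin{equation}\label{eq:det}
\det\big(Y^{(k_0)},Y^{(k_0+2)},Y^{(k_0+4)}\big)={\rm const}\times\eta^{6k_0+12}\neq0
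\end{equation}
throughout the upper half plane.

Any triplet form $Z$ can therefore be written as
\begin{equation}\label{eq:module}
Z=g_0Y^{(k_0)}+g_1Y^{(k_0+2)}+g_2Y^{(k_0+4)}\,,
\end{equation}
with holomorphic coefficients that transform as trivial singlets. Since $0\le h_j<1$, the components of $Z$ in the above basis are $O(q^{h_j})$. Cramer's rule then shows that the coefficients are bounded at $i\infty$, so they are polynomials in $E_4$ and $E_6$. In particular the triplets of weights $k_0$ and $k_0+2$ are unique up to normalisation.

\subsection{Directions at the stabilisers}

Consider first $\tau=i$. For a form of weight $k_0+2j$, Eq.~\eqref{eq:Y} gives $P_{23}Z(i)=(-1)^jZ(i)$, which fixes the direction when $j$ is odd. For $j=0$ we use $F_2(i)=F_3(i)$, which implies $F_1(i)=2F_2(i)$. The result is
\begin{equation}\label{eq:ati}
Y^{(k_0)}(i)\propto\begin{pmatrix}2^\nu\\1\\1\end{pmatrix},\qquad
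Y^{(k_0+2)}(i)\propto\begin{pmatrix}0\\1\\-1\end{pmatrix}.
\end{equation}
The overall factors are real, and they are non-zero by Eq.~\eqref{eq:det}. For even $j\ge2$, Eq.~\eqref{eq:module} contains two terms that are independent at $i$, so the direction depends on a coupling. Thus {\it Eq.~\eqref{eq:ati} lists all the parameter-free directions at $\tau=i$, at any weight}.

The point $\tau=\omega$ is fixed by $ST$, for which $(c\tau+d)^k=e^{i\pi k/3}$. At weight $k_0+2j$, Eq.~\eqref{eq:Y} becomes
\begin{equation}
\begin{pmatrix}0&e^{-i\pi\nu/3}&0\\0&0&e^{2i\pi\nu/3}\\e^{-i\pi\nu/3}&0&0\end{pmatrix}Z(\omega)=\omega^{-j}Z(\omega)\,,
\end{equation}
whose solution is
\begin{equation}\label{eq:atomega}
Z(\omega)\propto(1,e^{i\vartheta_j},e^{-i\vartheta_j})^T\,,\qquad\vartheta_j=\frac\pi3(\nu-2j)\,.
\end{equation}
The vectors $Y^{(k_0+2j)}(\omega)$ with $j=0,1,2$ are therefore orthogonal, and they are non-zero by Eq.~\eqref{eq:det}. The directions at the other stabilisers $\gamma i$ and $\gamma\omega$ follow on multiplying by $\rho(\gamma)$.

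As a check, take $\nu=-1/2$ and $k_0=2$, which is the weight 2 triplet of $S_4$. The components of $(2^\nu,1,1)^T$ along the vectors in Eq.~\eqref{eq:atomega} are $2^\nu+2\cos\vartheta_j$. They are proportional to $(1+\sqrt6,\,1-\sqrt6,\,1)$, which reproduces the alignment of Ref.~\cite{DKLL}.

\section{A model with three modular $\Delta(150)$ symmetries}\label{sec:model}

\subsection{A modular $\Delta(150)^3$ model}

We now choose $\nu=-2/5$ and $k_0=4$, so that $(h_1,h_2,h_3)=(2/5,\,9/10,\,1/5)$. With $\zeta=e^{2\pi i/5}$ we have
\begin{equation}\label{eq:150}
Y^{(4)}=\eta^8\begin{pmatrix}F_1^{-2/5}\\F_2^{-2/5}\\F_3^{-2/5}\end{pmatrix},\qquad
\rho(S)=P_{23}\,,\qquad\rho(T)=\begin{pmatrix}0&\zeta^2&0\\\zeta^2&0&0\\0&0&\zeta\end{pmatrix}.
\end{equation}
These matrices generate $\Delta(150)$, which has been studied before as an ordinary flavour group~\cite{Lam}. We call this triplet $\mathbf 3$ and use it in all three sectors. The fields are listed in Table~\ref{tab:fields}. We impose CP and the usual $U(1)_R$ symmetry of the driving field method.

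\begin{table}[ht]
\centering
\begin{tabular}{|l|ccc|ccc|c|}
\hline\hline
Field&$\Delta(150)^A$&$\Delta(150)^B$&$\Delta(150)^C$&\multicolumn{3}{c|}{Weights in $\tau_{A,B,C}$}&$R$\\
\hline\hline
$L$&$\mathbf1$&$\mathbf1$&$\bar{\mathbf3}$&0&0&0&1\\
$e^c$&$\mathbf1$&$\mathbf1$&$\mathbf1$&0&0&$-8$&1\\
$\mu^c$&$\mathbf1$&$\mathbf1$&$\mathbf1$&0&0&$-6$&1\\
$\tau^c$&$\mathbf1$&$\mathbf1$&$\mathbf1$&0&0&$-4$&1\\
$N_A^c$&$\mathbf1$&$\mathbf1$&$\mathbf1$&$-6$&0&0&1\\
$N_B^c$&$\mathbf1$&$\mathbf1$&$\mathbf1$&0&$-4$&0&1\\
\hline
$\Phi_{AC}$, $\chi_{AC}$&$\bar{\mathbf3}$&$\mathbf1$&$\mathbf3$&0&0&0&0, 2\\
$\Phi_{BC}$, $\chi_{BC}$&$\mathbf1$&$\bar{\mathbf3}$&$\mathbf3$&0&0&0&0, 2\\
\hline
$\chi_A$&$\mathbf1$&$\mathbf1$&$\mathbf1$&$-6$&0&0&2\\
$\chi_B$&$\mathbf1$&$\mathbf1$&$\mathbf1$&0&$-6$&0&2\\
$\chi_C$&$\mathbf1$&$\mathbf1$&$\mathbf1$&0&0&$-4$&2\\
\hline\hline
\end{tabular}
\caption{Leptons, bi-triplets and driving fields $\chi$. The Higgs doublets are neutral under all the symmetries shown.}
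\label{tab:fields}
\end{table}

\subsection{Symmetry breaking to the diagonal subgroup}

Appendix~\ref{app:vac} shows that the driving fields lead to isolated supersymmetric vacua with three properties. The bi-triplets are real multiples of the identity, $\tau_A$ and $\tau_B$ are images of $i$, and $\tau_C$ is an image of $\omega$. Among these vacua we select
\begin{equation}\label{eq:vac}
\langle\tau_A\rangle=\gamma_A\,i=-2+i\,,\qquad\langle\tau_B\rangle=\gamma_B\,i=\frac{38+i}{17}\,,\qquad\langle\tau_C\rangle=\omega\,,
\end{equation}
where $\gamma_A=T^{-2}$ and $\gamma_B=T^2ST^{-4}S$. From $\rho(T^2)={\rm diag}(\zeta^{-1},\zeta^{-1},\zeta^2)$ it follows that
\begin{equation}\label{eq:g}
\rho(\gamma_A)={\rm diag}(\zeta,\zeta,\zeta^{-2})\,,\qquad\rho(\gamma_B)={\rm diag}(\zeta,1,\zeta^{-1})\,.
\end{equation}

\subsection{The low energy superpotential}\label{sec:eff}

By Eq.~\eqref{eq:module}, the couplings in Eq.~\eqref{eq:wgen} are
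\begin{gather}
Y_e=c_eY^{(8)}+c_e'E_4Y^{(4)}\,,\qquad Y_\mu=c_\mu Y^{(6)}\,,\qquad Y_\tau=c_\tau Y^{(4)}\,,\nonumber\\
Y_A=c_AY^{(6)}\,,\qquad Y_B=c_BY^{(4)}\,,\nonumber\\
M_A=\mu_AE_4^3+\mu_A'E_6^2\,,\qquad M_B=\mu_BE_4^2\,,\qquad M_{AB}=\mu_{AB}E_6(\tau_A)E_4(\tau_B)\,,
\end{gather}
with real coefficients. In the vacuum of Eq.~\eqref{eq:vac} the terms with $c_e'$, $\mu_A'$ and $\mu_{AB}$ vanish, while $M_A$ and $M_B$ do not.

The expressions for the Yukawa couplings, $M_A$ and $M_B$ hold to all orders in the bi-triplets. A non-zero correction to $M_{AB}$ needs non-trivial multiplets of both $\tau_A$ and $\tau_B$, and hence both bi-triplets. It is therefore suppressed at least by $v_Av_B/\Lambda^2$.

The operator $LLH_uH_u$ is absent at every order. Its coefficient has weight zero and would have to be an invariant tensor in $\mathbf3\otimes\mathbf3$. No such tensor exists, because no product of two eigenvalues of $\rho(T^2)$ equals one.

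\subsection{The charged lepton sector}

By Eq.~\eqref{eq:atomega}, the three Yukawa couplings point along the orthonormal vectors
\begin{equation}
\ell_\alpha=\frac1{\sqrt3}(1,e^{i\vartheta_\alpha},e^{-i\vartheta_\alpha})^T\,,\qquad(\vartheta_e,\vartheta_\mu,\vartheta_\tau)=(96^\circ,216^\circ,336^\circ)\,.
\end{equation}
The mass matrix is diagonal in terms of $L_\alpha=L^T\ell_\alpha$. Its entries are set by $c_e$, $c_\mu$ and $c_\tau$, so the mass hierarchy is fitted and not explained. A coupling $L^TY$ has flavour components $\ell_\alpha^\dagger Y$.

\subsection{The neutrino sector}

Let $t=2^{-2/5}$ and $x=t\zeta^{-1}$. From Eqs.~\eqref{eq:ati} and \eqref{eq:g}, the two vectors in Eq.~\eqref{eq:real} are
\begin{equation}
\rho(\gamma_A)y_A=\zeta^2(0,\zeta^{-1},-\zeta)^T\,,\qquad\rho(\gamma_B)y_B=\zeta^2(x,\zeta^{-2},\zeta^2)^T\,.
\end{equation}
In terms of $\psi_\alpha=\vartheta_\alpha+72^\circ=(168^\circ,288^\circ,48^\circ)$, their flavour components are
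\begin{equation}
-\frac{2i\zeta^2}{\sqrt3}\sin\psi_\alpha\qquad\text{and}\qquad\frac{\zeta^2}{\sqrt3}\big[x+2\cos(\psi_\alpha+72^\circ)\big]\,.
\end{equation}
Inserting these in Eq.~\eqref{eq:real} and dropping the common phase $\zeta^4$ gives Eq.~\eqref{eq:main}.

This matrix can be diagonalised exactly. Write $\hat c=\cos72^\circ$, $\hat s=\sin72^\circ$ and $\mathcal N^2=t^2+2\hat c^2$. The three real vectors with components $1/\sqrt3$, $\sqrt{2/3}\cos\psi_\alpha$ and $\sqrt{2/3}\sin\psi_\alpha$ are orthonormal. So, therefore, are the vectors
\begin{equation}\label{eq:abz}
a_\alpha=\sqrt{\tfrac23}\sin\psi_\alpha\,,\qquad
b_\alpha=\frac{x+2\hat c\cos\psi_\alpha}{\sqrt3\,\mathcal N}\,,\qquad
z_\alpha=\frac{\sqrt2\,(\hat c\,\zeta^{-1}-t\cos\psi_\alpha)}{\sqrt3\,\mathcal N}\,.
\end{equation}
The mass matrix becomes
\begin{align}\label{eq:K}
M_\nu&=m_B(\mathcal Nb-\sqrt2\hat s\,a)(\mathcal Nb-\sqrt2\hat s\,a)^T-2m_A\,aa^T=(a,b)\,K\,(a,b)^T\,,\nonumber\\
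K&=\begin{pmatrix}2\hat s^2m_B-2m_A&-\sqrt2\hat s\mathcal Nm_B\\-\sqrt2\hat s\mathcal Nm_B&\mathcal N^2m_B\end{pmatrix}.
\end{align}

We work in the region $2m_A>(2+t^2)m_B>0$. There the real symmetric matrix $K$ has negative trace and negative determinant. Its eigenvalues are $m_2$ and $-m_3$ with $m_3>m_2>0$, where
\begin{equation}\label{eq:masses}
m_2m_3=2\mathcal N^2m_Am_B\,,\qquad m_3-m_2=2m_A-(2+t^2)m_B\,.
\end{equation}
The remaining mass is $m_1=0$. Every pair $m_3>m_2>0$ corresponds to exactly one point of the region.

Let $(\cos\theta,\sin\theta)^T$ be the eigenvector with eigenvalue $-m_3$. The entries $K_{12}$ and $K_{22}$ give
\begin{equation}\label{eq:entries}
(m_2+m_3)\sin\theta\cos\theta=\sqrt2\hat s\mathcal Nm_B\,,\qquad m_2\cos^2\theta-m_3\sin^2\theta=\mathcal N^2m_B\,.
\end{equation}
Their ratio shows that $\tan\theta$ is the positive root of
\begin{equation}\label{eq:theta}
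\tan^2\theta+(1+r)\frac{\mathcal N}{\sqrt2\hat s}\tan\theta-r=0\,,\qquad r=\frac{m_2}{m_3}\,.
\end{equation}
The PMNS matrix, defined by $U^TM_\nu U={\rm diag}(0,m_2,m_3)$, has the columns
\begin{equation}\label{eq:U}
U=\Big(z^*,\ \ b^*\cos\theta-a\sin\theta,\ \ i\,(a\cos\theta+b^*\sin\theta)\Big)\,.
\end{equation}
Thus {\it all three mixing angles, the Dirac phase and the Majorana phase are functions of $m_2/m_3$ alone}.

The first column does not even depend on this ratio. With $t=0.757858$ and $\mathcal N=0.874833$, its entries are
\begin{equation}\label{eq:col1}
U_{\alpha1}=(0.78099,\,-0.12945,\,-0.38417)+0.27430\,i\,(1,1,1)\,,
\end{equation}
so that $|U_{\alpha1}|^2=(0.68518,\,0.09200,\,0.22282)$. This replaces the TM$_1$ values $(2/3,1/6,1/6)$. In particular the solar sum rule is $\cos^2\theta_{12}\cos^2\theta_{13}=0.68518$.

\subsection{Comparison with the data}

No numerical minimisation is needed, since the observables follow from the formulas above. As inputs we take the central values $\Delta m^2_{21}=7.42\times10^{-5}\,{\rm eV}^2$ and $\Delta m^2_{31}=2.506\times10^{-3}\,{\rm eV}^2$ of Ref.~\cite{fit}, for which $r=0.17207$. Using $\mathcal N/(\sqrt2\hat s)=0.650435$, Eqs.~\eqref{eq:masses}--\eqref{eq:theta} give
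\begin{equation}
\tan\theta=0.18218\,,\qquad m_A=32.04~{\rm meV}\,,\qquad m_B=8.793~{\rm meV}\,.
\end{equation}
The vectors $a$ and $b^*$, and the third column of $U$, have the entries
\begin{align}\label{eq:col3}
a_\alpha&=(0.16976,\,-0.77653,\,0.60678)\,,\nonumber\\
b_\alpha^*&=(-0.24441,\,0.28060,\,0.42748)+0.47567\,i\,(1,1,1)\,,\nonumber\\
-iU_{\alpha3}&=(0.12321,\,-0.71367,\,0.67357)+0.08525\,i\,(1,1,1)\,.
\end{align}
The angles follow from $s_{13}^2=|U_{e3}|^2$, $s_{23}^2c_{13}^2=|U_{\mu3}|^2$ and $c_{12}^2c_{13}^2=|U_{e1}|^2$. For the Dirac phase, the standard parametrisation gives
\begin{align}
-s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\,e^{i\delta}&=U_{e1}U_{\mu3}U_{e3}^*U_{\mu1}^*+c_{12}^2c_{13}^2s_{13}^2s_{23}^2\nonumber\\
&=(0.01990+0.01830\,i)+0.00813\,.
\end{align}
The results are collected in Table~\ref{tab:results}. We also find $m_{ee}=|(M_\nu)_{ee}|=3.63$~meV and $\sum m_i=58.7$~meV.

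\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|cccc|}
\hline\hline
&$\sin^2\theta_{12}$&$\sin^2\theta_{13}$&$\sin^2\theta_{23}$&$\delta/{}^\circ$\\
\hline
Model&$0.2991$&$0.02245$&$0.5285$&$213.1$\\
Global fit&$0.3033^{+0.0057}_{-0.0056}$&$0.02212^{+0.00054}_{-0.00055}$&$0.546^{+0.017}_{-0.024}$&$194^{+22}_{-20}$\\
Pull&$-0.75$&$+0.61$&$-0.73$&$+0.87$\\
\hline\hline
\end{tabular}
\caption{Mixing parameters obtained from the two mass splittings, compared with the normal ordering results of Ref.~\cite{fit}.}
\label{tab:results}
\end{table}

All four mixing parameters lie within their $1\sigma$ ranges. Treating the errors as independent and Gaussian, the squared pulls add up to $\chi^2=2.2$, for six observables and two parameters. In the same approximation, the solar sum rule alone costs every TM$_1$ model $\chi^2\simeq6.9$. The experimental error on $r$ is about $0.001$. It changes $\sin^2\theta_{23}$ by $0.0004$, $\delta$ by about $0.2^\circ$, and $\sin^2\theta_{12}$ and $\sin^2\theta_{13}$ by about $10^{-5}$.

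Three qualifications apply to this comparison.

First, the model involves discrete choices. Modulo the kernel of $\rho$ there are 75 images of $i$ and 50 images of $\omega$. The diagonal group acts freely on the triples, which leaves $75^2\times50/150=1875$ degenerate vacua. We selected Eq.~\eqref{eq:vac}, the value of $\nu$ and the order of the charged lepton weights by comparison with the data. The value of $\chi^2$ therefore measures agreement, and is not a statistical significance in favour of the model. The CP-conjugate vacuum has the same angles and $\delta=146.9^\circ$. We do not claim that our choice is the only viable one, or that it fits better than the best three-parameter models.

Second, the octant of $\theta_{23}$ is not settled. NuFIT~6.1~\cite{NuFIT}, for example, has its best fit at $\sin^2\theta_{23}=0.470$, although its $3\sigma$ range of $0.435$--$0.584$ contains our value.

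Third, we have neglected renormalisation group running and supersymmetry breaking, and have assumed the minimal K\"ahler potential. Modular invariance also allows non-minimal kinetic terms for $L$~\cite{Kahler}. These can be suppressed by the quasi-eclectic method of Ref.~\cite{quasi}. One assigns $L$ to a fourth, non-modular $\Delta(150)$, and links this group to each modular factor by a bi-triplet. The low energy superpotential keeps its form. Schur's lemma then makes the kinetic term of $L$ universal at zeroth order in the bi-triplets. There is no term of first order, because $\mathbf3\otimes\bar{\mathbf3}=\mathbf1\oplus\mathbf2\oplus\mathbf6$ contains no triplet~\cite{Escobar}. In this variant the K\"ahler corrections to the mixing are $O(v_J^2/\Lambda^2)$.

\section{Conclusions and Discussion}\label{sec:concl}

We have shown that CP fixes the relative phase of the two seesaw terms when the moduli of the right-handed neutrinos sit at images of $\tau=i$. The reason is that each term is a ratio of modular forms of total weight zero, and is real at $\tau=i$. We have also given the parameter-free triplet directions at $i$ and $\omega$, at all weights, for an infinite series of finite modular groups that includes $S_4$ and $\Delta(96)$. The only such direction not determined by the residual symmetry is $(2^\nu,1,1)^T$.

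For $\nu=-2/5$ these results lead to a $\Delta(150)^3$ model with the mass matrix of Eq.~\eqref{eq:main}. It has two real parameters, where the model of Ref.~\cite{VKZ} has five and its most predictive successors have three. No continuous parameter is adjusted to the mixing data, and the solar angle agrees with JUNO.

This leaves the model little room to adapt to future measurements. It would be excluded by inverted ordering, by a lower-octant $\theta_{23}$, or by a Dirac phase established at $180^\circ$ or $270^\circ$. Further JUNO data will test $\sin^2\theta_{12}=0.299$. On the theoretical side, we have not explained why Eq.~\eqref{eq:vac} is preferred to the vacua degenerate with it. Nor do we know whether the non-congruence group used here can arise in a string compactification.

\appendix

\section{Group theory of the triplets}\label{app:group}

Conjugate Eq.~\eqref{eq:rho} by ${\rm diag}(e^{i\pi\nu},1,1)$. Up to overall phases, the generators become
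\begin{equation}
P_{23}\qquad\text{and}\qquad\begin{pmatrix}0&1&0\\e^{-2\pi i\nu}&0&0\\0&0&1\end{pmatrix}.
\end{equation}
Both are monomial matrices whose non-zero entries are $n$th roots of unity, and together they induce all permutations of the axes. The element $\rho(T^2)\propto{\rm diag}(1,1,e^{2\pi i\nu})$ and its conjugates generate all the diagonal matrices of this kind. Modulo phases, the image is therefore $(Z_n\times Z_n)\rtimes S_3$. If $3\nmid n$, each element has a unique representative whose non-zero entries are $n$th roots of unity with product one. These representatives form $\Delta(6n^2)$~\cite{Escobar}. The representation is irreducible, because the diagonal subgroup acts on the three axes by distinct characters and the axes are permuted transitively.

Conversely, let $\rho'$ be any irreducible triplet of $\overline\Gamma$ with finite image in which $T$ has two opposite eigenvalues. This holds for the triplets of modular $S_4$ and $\Delta(96)$, where $T$ is monomial and exchanges two axes. The matrix $\rho'(S)$ has a two-dimensional eigenspace. Neither $\rho'(T)$ nor $\rho'(ST)$ can then have a repeated eigenvalue, since the generators would share an eigenvector. Hence $\rho'(ST)$ has eigenvalues $1,\omega,\omega^2$, and $\det\rho'(T)=\pm1$.

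Write the exponents of $\rho'(T)$ as $h_1,\,h_1+\frac12,\,h_3\in[0,1)$. Then $k_0=8h_1+4h_3$ is even and $\nu=2(h_3-h_1)$ is rational but not an integer, and these values solve Eq.~\eqref{eq:h}. An irreducible three-dimensional representation of the braid group $B_3$, and hence of its quotient $\overline\Gamma$, is determined up to equivalence by the eigenvalues of $T$~\cite{TubaWenzl}. So $\rho'$ is equivalent to Eq.~\eqref{eq:rho}.

In Eq.~\eqref{eq:150} the non-zero entries of both generators are already fifth roots of unity with product one. The image is thus exactly the group of all 150 monomial matrices with this property. Its kernel is not a congruence subgroup. If it were, it would contain $\overline\Gamma(10)$ by Wohlfahrt's theorem~\cite{Wohlfahrt}, since $\rho(T)$ has order 10. But $\Gamma_{10}$ has order 360, which is not a multiple of 150. This is why $\Delta(150)$ does not appear in models based on the groups $\Gamma_N$.

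\section{Vacuum alignment}\label{app:vac}

The polynomials $x_1x_2x_3$ and $x_1^5+x_2^5+x_3^5$ in the components of a triplet are invariant under $\Delta(150)$. The corresponding invariants of a bi-triplet are its permanent and the sum of the fifth powers of its entries. The driving superpotential is
\begin{align}\label{eq:wd}
w_d&=\sum_{J=A,B}\sum_{i,j}(\chi_{JC})_{ij}\frac{\partial I_J}{\partial(\Phi_{JC})_{ij}}+f_A\chi_AE_6(\tau_A)+f_B\chi_BE_6(\tau_B)+f_C\chi_CE_4(\tau_C)\,,\nonumber\\
I_J&=\frac{\lambda_J}{5\Lambda^2}\sum_{i,j}(\Phi_{JC})_{ij}^5-\kappa_J\,{\rm perm}\,\Phi_{JC}\,,
\end{align}
with real coefficients. We work in global supersymmetry and set the Higgs fields and all $R$-charged fields to zero. Only the $F$-terms of the driving fields then give conditions.

Eq.~\eqref{eq:wd} contains all the couplings of $\chi_{JC}$ up to fourth order in the bi-triplets. To see this, consider a monomial that multiplies $(\chi_{AC})_{11}$, and let $n_j$ count its factors with $A$ index $j$. The diagonal matrices require $n_1+1\equiv n_2\equiv n_3\pmod5$, so up to degree four $(n_1,n_2,n_3)$ is $(0,1,1)$ or $(4,0,0)$. An invariant of $\Delta(150)^B$ needs at least three factors of $\Phi_{BC}$, so this field cannot appear. The same counting applies to the $C$ indices. The permutations then leave only $\Phi_{22}\Phi_{33}+\Phi_{23}\Phi_{32}$ and $\Phi_{11}^4$.

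The conditions on each bi-triplet are
\begin{equation}
\Phi_{ij}^4=v_J^2\,\frac{\partial\,{\rm perm}\,\Phi}{\partial\Phi_{ij}}\,,\qquad v_J^2=\frac{\kappa_J}{\lambda_J}\Lambda^2\,.
\end{equation}
We take $\lambda_J$ of order one and $0<\kappa_A/\lambda_A\sim\kappa_B/\lambda_B\ll1$, so that $v_J$ is real and small compared with $\Lambda$. The conditions are solved by $\Phi=v_J\mathbf1$. They have other solutions too, such as $\Phi=0$, which we do not use. Linearising with $\Phi=v_J(\mathbf1+\epsilon)$ gives
\begin{equation}
\epsilon_{ij}=0\quad(i\ne j)\,,\qquad5\epsilon_{ii}={\rm tr}\,\epsilon\quad(i=1,2,3)\,,
\end{equation}
whose only solution is $\epsilon=0$. The vacuum is thus isolated and non-degenerate.

Terms of higher degree perturb these equations at relative order $v_J/\Lambda$. They do not involve the moduli, because $\chi_{JC}$ has weight zero. By the implicit function theorem the perturbed equations have a unique nearby solution. The equations are covariant under the diagonal $\Delta(150)$ and under complex conjugation, and both leave the unperturbed solution fixed. By uniqueness they also fix the perturbed solution. Schur's lemma then implies that each bi-triplet remains a real multiple of the identity.

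With these VEVs, the full coefficient of $\chi_A$ is a trivial singlet of weight 6 in $\tau_A$, and so is a multiple of $E_6(\tau_A)$. The same argument applies to $\chi_B$ and $\chi_C$. The remaining conditions are therefore, to all orders in the bi-triplets,
\begin{equation}
E_6(\tau_A)=E_6(\tau_B)=E_4(\tau_C)=0\,.
\end{equation}
The zeros are simple, so the moduli are massive. They lie exactly at images of $i$, $i$ and $\omega$, and Eq.~\eqref{eq:vac} is one such solution. The coupling of a stabiliser field to a modular form has been used before, for instance in Ref.~\cite{Abe}. A different mechanism for stabilising several moduli is given in Ref.~\cite{KingWang}.

\end{document}
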